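\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{epigraph}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{example*}{Example}

\begin{document}

\title[One relation for the units modulo $p^m$]{A one-relation proof of the structure theorem for $p^m$th power classes of cyclic $p$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K/F$ be cyclic of degree $p^n$. Min\'a\v{c}, Schultz and Swallow showed that the Galois module $K^\times/K^{\times p^m}$ is the direct sum of a permutation module and at most one further indecomposable module of an explicit shape. We give a short, self-contained proof, including the ranks and the indecomposability. Its main point is that the relations of any direct summand of $K^\times/K^{\times p^m}$ can be recognized modulo $p$. The tools are Hilbert's Theorem 90, Nakayama's lemma and linear algebra, and the case $m=1$ is not assumed.
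\end{abstract}

\maketitle

\epigraph{Simplify, simplify.}{Henry David Thoreau}

\section{Introduction and Main Theorems}

\subsection{Background}

Kummer theory describes abelian extensions of a field $K$ by means of power classes in $K^\times$. When $K$ is Galois over $F$, the action of $\Gal(K/F)$ on these classes shows which of the extensions are Galois over $F$, and it limits the groups that can occur. This is the reason for studying power classes as Galois modules.

For cyclic $p$-extensions of local fields the subject goes back to Faddeev and Borevi\v{c}; see the introduction to \cite{MSS}, and see \cite{Bosca} for a recent treatment of the $p$-adic completion of $K^\times$. Over general fields, $K^\times/K^{\times p}$ was decomposed in \cite{MS} for Kummer extensions of degree $p$, and in \cite{MSS} for all cyclic extensions of degree $p^n$. Min\'a\v{c}, Schultz and Swallow then decomposed $K^\times/K^{\times p^m}$ for every $m$ in \cite{MSSb}.

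Their proof, the only one we know of, has three parts. The first is the case $m=1$, taken from \cite{MSS}. The second is an induction on $m$ which rests on a theory of minimal norm pairs and a list of inequalities that these pairs satisfy. The third, which occupies the companion paper \cite{MSSa}, derives indecomposability from the inequalities. The argument given here replaces all three parts.

\subsection{The module and the method}

Let $p$ be a prime, let $m,n\ge 1$, and let $K/F$ be cyclic of degree $p^n$ with group $G=\langle\sigma\rangle$. Put $R_m=\Z/p^m\Z$. We study the $R_mG$-module
\[
 J_m=K^\times/K^{\times p^m}.
\]

A basis of $F^\times/F^{\times p}$ adapted to the norm groups of the intermediate fields gives a surjection from a permutation module onto $J_m$. A dimension count shows that modulo $p$ there is at most one relation. To pass from $p$ to $p^m$ one must divide relations by $p$, and this introduces a primitive $p$th root of unity $\xi_p$. But $\xi_p=\beta^{\sigma-1}$ for some $\beta\in K^\times$, and the factor $\sigma-1$ allows Nakayama's lemma to absorb the error. This is the Lifting Lemma (Lemma \ref{le:lift}). It shows that $J_m$ has at most one relation too, and a change of basis puts that relation in the required form.

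The Lifting Lemma holds for every direct summand of $J_m$, and this gives indecomposability. If the exceptional summand splits in two, then one piece is a permutation module modulo $p$. By the lemma that piece is itself a permutation module, so it can be moved out of the exceptional summand.

\subsection{Statement of the theorems}

For $0\le i\le n$ let $K_i$ be the intermediate field with $[K_i:F]=p^i$. Put $G_i=\Gal(K_i/F)$ and $\Lambda_i=R_mG_i$, and write $\Lambda=\Lambda_n$ and $\Lambda_{-\infty}=0$. Let $V_i$ be the image of $N_{K_i/F}(K_i^\times)$ in $F^\times/F^{\times p}$, and set $V_{n+1}=0$. Thus
\[
 F^\times/F^{\times p}=V_0\supset V_1\supset\dots\supset V_{n+1}=0,
\]
and we define the (possibly infinite) cardinals $e_i(K/F)=\dim_{\Fp}V_i/V_{i+1}$.

For $\ba=(a_0,\dots,a_{m-1})\in\{-\infty,0,\dots,n\}^m$ and $d\in 1+p\Z$, the exceptional module of \cite{MSSb} is
\[
 X_{\ba,d,m}=\Big(\Lambda y\oplus\bigoplus_{j=0}^{m-1}\Lambda_{a_j}x_j\Big)\Big/\Lambda\Big((\sigma-d)y-\sum_{j=0}^{m-1}p^jx_j\Big).
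\]
It is nonzero, because $y\mapsto1$, $x_j\mapsto0$ maps it onto $\Fp$. Our goal is the following result, which is \cite[Th.~1]{MSSb}.

\begin{theorem}\label{th:main}
Assume that $\xi_p\in F$, and when $p^n=2$ assume that $-1\in N_{K/F}(K^\times)$. There are $\ba\in\{-\infty,0,\dots,n\}^m$ and $d\in1+p\Z$ such that $X_{\ba,d,m}$ is indecomposable and
\begin{equation}\label{eq:decomp}
 J_m\simeq X_{\ba,d,m}\oplus\bigoplus_{i=0}^nY_i,
\end{equation}
where $Y_i$ is a free $\Lambda_i$-module whose rank $e(i,m)$ satisfies
\begin{equation}\label{eq:ranks}
\begin{aligned}
 e(i,m)+\#\{j:a_j=i\}&=e_i(K/F)\qquad(0\le i<n),\\
 e(n,m)+1+\#\{j:a_j=n\}&=e_n(K/F).
\end{aligned}
\end{equation}
\end{theorem}

The same method gives the structure of $J_m$ for the remaining extensions, found in \cite[Ths.~2 and 3]{MSSb}.

\begin{theorem}\label{th:quad}
Assume that $p^n=2$ and $-1\notin N_{K/F}(K^\times)$. Let $2^\nu$, with $1\le\nu\le\infty$, be the number of roots of unity of $2$-power order in $K$. Then $J_m\simeq Z\oplus Y_0\oplus Y_1$, where $Y_i$ is free over $\Lambda_i$ and $Y_0$ has rank $e_0(K/F)-1$. If $\nu=\infty$, then $Z=0$ and $Y_1$ has rank $e_1(K/F)$. If $\nu<\infty$, then $Z$ is the indecomposable module $\Lambda/2^\nu(\sigma-1)\Lambda$ and $Y_1$ has rank $e_1(K/F)-1$.
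\end{theorem}

\begin{theorem}\label{th:noxi}
If $F$ has no primitive $p$th root of unity, then $J_m\simeq\bigoplus_{i=0}^nY_i$, with $Y_i$ free of rank $e_i(K/F)$ over $\Lambda_i$.
\end{theorem}

Several ingredients of our proof come from earlier work. The norm filtration, the use of fixed elements to detect relations, and the element $\alpha$ of Lemma \ref{le:alpha} appear in \cite{MSS}. The shape of the exceptional relation, the identity $\xi_p=\big(\sqrt[p]{N_{K/F}\alpha}\,\big)^{\sigma-1}$, and the idea of making a minimal choice of $\ba$ appear in \cite{MSSb}. For local fields, Bosca \cite{Bosca} finds generators by combining Hilbert 90 with Nakayama's lemma, and works with a single fundamental relation, whose sufficiency he checks by comparing characters and torsion. The comparison with a permutation module is also suggested by the theorem that $\Z_pG$-lattices satisfying Hilbert 90 are permutation lattices; see \cite{TW}. What we add is the Lifting Lemma and its use for both the presentation and the indecomposability.

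The longer route also yields information outside these three theorems, namely a numerical criterion for indecomposability \cite{MSSa} and an arithmetic interpretation of $\ba$ and $d$ \cite{MSSc}. We neither use nor reprove those results.

\subsection{Outline and notation}

Section \ref{se:basics} contains two lemmas on modules. In section \ref{se:gens} we construct generators for $J_m$ and settle Theorems \ref{th:quad} and \ref{th:noxi}. We find the exceptional relation in section \ref{se:relation}, study the exceptional module in section \ref{se:modules}, and prove Theorem \ref{th:main} in section \ref{se:proof}.

From now on the groups $M=K^\times$ and $M_i=K_i^\times$ are written additively, and an element of $M$ has the same name as its class in $J_m=M/p^mM$. For a module $A$ we write $\bar A=A/pA$ and $A[p]=\{a\in A:pa=0\}$; a bar on a homomorphism denotes its reduction modulo $p$. The group $M[p]$ has order $1$ or $p$. It lies in $M_0$, since adjoining a $p$th root of unity to $F$ gives an extension of degree dividing $p-1$.

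Put $D=\sigma-1$, $N_i=1+\sigma+\dots+\sigma^{p^i-1}$ and $N=N_n$. Then $N_i$ acts on $M_i$ as $N_{K_i/F}$, and $DN_i=\sigma^{p^i}-1$. As elements of $\Z G$,
\[
 N\equiv D^{p^n-1}\quad\text{and}\quad N_{K/K_{n-1}}\equiv D^{p^n-p^{n-1}}\pmod p.
\]

\section{Two Module-Theoretic Lemmas}\label{se:basics}

The ring $\Lambda$ is local, and its maximal ideal $\mm=(p,D)$ is nilpotent. Nakayama's lemma therefore holds with no finiteness hypothesis: if $A'\subset A$ are $\Lambda$-modules and $A=A'+\mm A$, then $A=A'$.

The first lemma is a standard exchange argument.

\begin{lemma}\label{le:exchange}
Suppose that a finite $\Fp G$-module has two decompositions $U=\bigoplus_{j\in E}U_j=A\oplus B$, with each $U_j$ cyclic and nonzero. Then there is a partition $E=E_A\sqcup E_B$ for which the projections
\[
 \bigoplus_{j\in E_A}U_j\to A\qquad\text{and}\qquad\bigoplus_{j\in E_B}U_j\to B
\]
are isomorphisms.
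\end{lemma}

\begin{proof}
Generators of the $U_j$ give a basis of $U/DU=A/DA\oplus B/DB$. Their coordinates in bases of $A/DA$ and $B/DB$ are the columns of an invertible matrix. Some term in the Laplace expansion of its determinant along the rows belonging to $A/DA$ is nonzero. This term gives a partition for which both projections are surjective modulo $D$, and hence surjective by Nakayama's lemma. The two sources have the same total dimension as the two targets, so both projections are bijective.
\end{proof}

\begin{lemma}[Lifting Lemma]\label{le:lift}
Let $\beta\in M$ be such that $D\beta$ generates $M[p]$. Let $\rho\colon J_m\to B$ be a projection onto a direct summand, and let $\varphi\colon W\to B$ be a surjection of $\Lambda$-modules. Assume that
\begin{equation}\label{eq:fixed}
 \rho(p\beta)\in\varphi(W^G),
\end{equation}
which is automatic if $p\beta\in NM$. If $L'$ is a submodule of $\ker\varphi$ whose image in $\bar W$ is $\ker\bar\varphi$, then $L'=\ker\varphi$.
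\end{lemma}

\begin{proof}
If $p\beta\in NM$, then $\rho(p\beta)\in NB=\varphi(NW)$, so \eqref{eq:fixed} does hold.

Write $L=\ker\varphi$. Choose $w\in W$ with $\varphi(w)=\rho(\beta)$, and $c\in W^G$ with $\varphi(c)=\rho(p\beta)$. Then $pw-c\in L$, and so
\[
 pDw=D(pw-c)\in DL.
\]
An equation $pu=p^mv$ in $M$ implies that $u-p^{m-1}v\in M[p]$. Hence $J_m[p]=p^{m-1}J_m+\Z D\beta$. Since $B$ is a direct summand, applying $\rho$ gives
\[
 B[p]=p^{m-1}B+\Z\,\varphi(Dw).
\]
Now let $z\in W$ satisfy $pz\in L$. Then $\varphi(z)\in B[p]$, so $z\in L+p^{m-1}W+\Z Dw$, and therefore $pz\in pL+DL$. This proves that $L\cap pW\subset\mm L$. By hypothesis $L\subset L'+pW$, so $L=L'+(L\cap pW)=L'+\mm L$. Nakayama's lemma gives $L=L'$.
\end{proof}

\section{Norm Bases and Proofs of Theorems \ref{th:quad} and \ref{th:noxi}}\label{se:gens}

\subsection{Norm bases}

\begin{definition*}
A \emph{norm basis} is a disjoint union $\Bc=\Bc_0\sqcup\dots\sqcup\Bc_n$ of sets $\Bc_i\subset M_i$ such that, for each $i$, the family $(N_ib)_{b\in\Bc_i}$ gives a basis of $V_i/V_{i+1}$. The elements of $\Bc_i$ have \emph{level} $i$.
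\end{definition*}

Norm bases exist, and $|\Bc_i|=e_i(K/F)$. Any one element $b\in M_i$ with $N_ib$ nonzero in $V_i/V_{i+1}$ may be included in $\Bc_i$. To a norm basis we attach a permutation module on symbols $[b]$ and a homomorphism
\[
 P=\bigoplus_{i=0}^n\bigoplus_{b\in\Bc_i}\Lambda_i[b],\qquad \pi\colon P\to J_m,\quad[b]\mapsto b.
\]
We first show that $\pi$ is onto, using a familiar consequence of Hilbert 90.

\begin{lemma}\label{le:h90}
If $1\le i\le n$, $u\in M_i$ and $N_iu\in pM_0$, then $u\in M_{i-1}+DM_i$.
\end{lemma}

\begin{proof}
Write $N_iu=pf$ with $f\in M_0$. The norm of $N_{i-1}u-f$ from $K_i$ to $K_{i-1}$ is $N_iu-pf=0$. By Hilbert 90 there is $v\in M_i$ with
\[
 N_{i-1}u-f=(\sigma^{p^{i-1}}-1)v=N_{i-1}Dv.
\]
Thus $N_{i-1}(u-Dv)=f$. Applying $D$ shows that $\sigma^{p^{i-1}}$ fixes $u-Dv$.
\end{proof}

\begin{proposition}\label{pr:gens}
Let $S_i$ be the $\Z G$-submodule of $M_i$ generated by the sets $\Bc_j$ for $j\le i$ and $N_{K_j/K_i}(\Bc_j)$ for $j>i$. Then $M_i=S_i+p^mM_i$. In particular, $\pi$ is surjective.
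\end{proposition}

\begin{proof}
For $j\ge i$ the group $N_iS_i$ contains $N_j\Bc_j$, so it maps onto $V_i$. For $i=0$ this says that $M_0=S_0+pM_0$. For $i\ge1$ it says that each $u\in M_i$ satisfies $N_i(u-s)\in pM_0$ for some $s\in S_i$, and Lemma \ref{le:h90} gives $M_i=S_i+M_{i-1}+DM_i$. Since $S_{i-1}\subset S_i$, induction on $i$ yields $M_i=S_i+pM_i+DM_i$ for all $i$. Now apply Nakayama's lemma to $M_i/p^mM_i$. The last assertion is the case $i=n$.
\end{proof}

Next we bound the relations modulo $p$.

\begin{proposition}\label{pr:bound}
We have $\dim_{\Fp}\ker\bar\pi\le(p^n-1)\dim_{\Fp}M[p]$.
\end{proposition}

\begin{proof}
Let $T=\ker\bar\pi$. The elements $N_i[b]$, for $b\in\Bc_i$ and $0\le i\le n$, form a basis of $\bar P^G$. Hence $N_i[b]\mapsto N_ib$ defines an isomorphism $\theta\colon\bar P^G\to M_0/pM_0$. It carries $T^G$ onto $(M_0\cap pM)/pM_0$. The latter group embeds in $M[p]$ by $pu\mapsto Du$, a map which is well defined because $M[p]\subset M_0$. So $\dim T^G\le\dim M[p]$.

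The norm induces a map $N\colon M/pM\to M_0/pM_0$, and $\theta(Nz)=N\bar\pi(z)$ for all $z\in\bar P$. Indeed, for $z=[b]$ this is the definition of $\theta$ if $b$ has level $n$, and both sides vanish otherwise. It follows that $D^{p^n-1}T=NT=0$. Thus the kernels of the powers of $D$ filter $T$ in $p^n-1$ steps, and each successive quotient embeds in $T^G$.
\end{proof}

\subsection{The two special cases}

Nothing in this subsection is needed for Theorem \ref{th:main}.

\begin{proof}[Proof of Theorem \ref{th:noxi}]
Here $M[p]=0$, so $\ker\bar\pi=0$ by Proposition \ref{pr:bound}. The Lifting Lemma, with $\beta=0$, $\varphi=\pi$ and $L'=0$, shows that $\pi$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:quad}]
Write $\xi$ for the field element $-1$; it is not a norm, so the characteristic is not $2$. Choose $\beta\in M$ with $D\beta=\xi$, and put $a=2\beta\in M_0$. No primitive fourth root of unity lies in $F$, since its norm would be $\xi$. When $\nu\ge2$ we may therefore take $\beta$ to be such a root, so that $a=\xi$.

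As $N\beta=a+\xi$, we have $a\notin NM=NM+2M_0$, and we include $a$ in $\Bc_0$. Then $[a]\in P^G$ shows that \eqref{eq:fixed} holds for $\varphi=\pi$. By Proposition \ref{pr:bound} and the Lifting Lemma, $\ker\pi$ is generated by any of its elements that is congruent to $[a]$ modulo $2P$. If $\nu=\infty$, then $[a]$ is such an element, and we are done.

If $\nu=1$, put $\lambda=\beta$ and $g=2$. If $2\le\nu<\infty$, a root of unity of order $2^\nu$ has norm in $\{0,\xi\}$, hence norm $0$. Write it as $D\lambda$ by Hilbert 90, and put $g=2^{\nu-1}D$. In both cases $a=g\lambda$ and $D\lambda$ has order $2^\nu$. So $N\lambda=D\lambda+2\lambda\notin2M$, and we include $\lambda$ in $\Bc_1$. Then $[a]-g[\lambda]$ generates $\ker\pi$. Since $D^2=-2D$, the quotient of $\Lambda_0[a]\oplus\Lambda[\lambda]$ by this relation is $\Lambda/Dg\Lambda=\Lambda/2^\nu D\Lambda$. A nonzero cyclic module over a local ring is indecomposable, and the other elements of $\Bc$ give $Y_0$ and $Y_1$.
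\end{proof}

\begin{remark*}
In both proofs the generators and relations are independent of $m$. The decompositions are therefore compatible with the maps $J_{m+1}\to J_m$ and pass to the inverse limit, with the free modules replaced by their $p$-adically completed counterparts over $\Z_pG_i$.
\end{remark*}

\section{The Exceptional Relation}\label{se:relation}

The hypotheses of Theorem \ref{th:main} are in force from here on.

\begin{lemma}\label{le:alpha}
There are $\alpha,\beta\in M$ with $D\beta=\xi_p$ and $N\alpha=p\beta$, such that $D\alpha\in M_{n-1}$ if $p^n>2$, and $D\alpha\in pM$ if $p^n=2$.
\end{lemma}

\begin{proof}
Let $\tau=\sigma^{p^{n-1}}$. Hilbert 90 for $K/K_{n-1}$ gives $\gamma\in M$ with $(\tau-1)\gamma=\xi_p$. Put $\beta=N_{n-1}\gamma$. Then $D\beta=\xi_p$, and $D\gamma\in M_{n-1}$ because $(\tau-1)D\gamma=D\xi_p=0$. From $\tau^k\gamma=\gamma+k\xi_p$ we get
\[
 N\gamma=N_{n-1}(1+\tau+\dots+\tau^{p-1})\gamma=p\beta+p^{n-1}\binom p2\xi_p.
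\]
If $p^n>2$ the last term vanishes, and we take $\alpha=\gamma$. If $p^n=2$, choose $\eta\in M$ with $N\eta=\xi_2$ and take $\alpha=\gamma+\eta$. Then $N\alpha=2\beta$ and $D\alpha=N\alpha-2\alpha\in2M$.
\end{proof}

Fix such $\alpha$ and $\beta$. Since $p\beta$ is a norm, condition \eqref{eq:fixed} of the Lifting Lemma always holds. Also $\beta\notin M_0$ and $M[p]\subset M_0$, so $N\alpha=p\beta\notin pM_0$. We may thus fix a norm basis with $\alpha\in\Bc_n$. Write $P=\Lambda[\alpha]\oplus Q$, where $Q$ is generated by the $[b]$ with $b\ne\alpha$.

\begin{proposition}\label{pr:relation}
The kernel of $\pi$ is generated by a single element of the form $r=(\sigma-d)[\alpha]-q$, with $d\in1+p\Z$ and $q\in Q$.
\end{proposition}

\begin{proof}
The module $C=J_m/\pi(Q)$ is generated by the image of $\alpha$. We claim that $D\bar C=0$. If $p^n=2$, this holds because $D\alpha\in pM$. Otherwise $D\alpha\in M_{n-1}\subset S_{n-1}+pM$ by Proposition \ref{pr:gens}, and all the listed generators of $S_{n-1}$ other than $N_{K/K_{n-1}}\alpha$ vanish in $C$. Hence
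\[
 D\bar C\subset D^{p^n-p^{n-1}}\bar C\subset D^2\bar C,
\]
and the claim follows because $D$ is nilpotent on $\bar C$.

The claim gives $C=\Z\alpha+pC$, and so $C=\Z\alpha$. It also gives $D\alpha\in pC$. Therefore $\sigma\alpha=d\alpha$ in $C$ for some $d\in1+p\Z$, which means that $\ker\pi$ contains an element $r$ of the stated form.

The image of $\Lambda r$ in $\bar P$ projects onto $D\,\Fp G[\alpha]$, which has dimension $p^n-1$. By Proposition \ref{pr:bound}, this image is all of $\ker\bar\pi$. The Lifting Lemma now gives $\ker\pi=\Lambda r$.
\end{proof}

\section{The Exceptional Module}\label{se:modules}

The first proposition of this section produces an exceptional summand. The second shows how to shrink it if it is decomposable.

\begin{proposition}\label{pr:normal}
There is a decomposition \eqref{eq:decomp}, with each $Y_i$ free over $\Lambda_i$, whose ranks satisfy \eqref{eq:ranks}.
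\end{proposition}

\begin{proposition}\label{pr:shrink}
Suppose that $X_{\ba,d,m}$ is decomposable and is isomorphic to a direct summand of $J_m$. Then there is a nonempty set $I\subset\{j:a_j\ne-\infty\}$ such that
\[
 X_{\ba,d,m}\simeq X_{\ba',d,m}\oplus\bigoplus_{j\in I}\Lambda_{a_j},
\]
where $a'_j=-\infty$ for $j\in I$ and $a'_j=a_j$ for $j\notin I$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{pr:normal}]
Take $r$, $d$ and $q$ from Proposition \ref{pr:relation}. Since $\Lambda=R_m+(\sigma-d)\Lambda$, we can write
\[
 q=(\sigma-d)q'+\sum_{b\ne\alpha}c_b[b],
\]
with $q'\in Q$ and with scalars $c_b\in R_m$ that are almost all zero. Put $y=[\alpha]-q'$. Then $\Lambda y$ is free and $P=\Lambda y\oplus Q$.

Now sort the nonzero $c_b$ by valuation. For $0\le j<m$, let $E_j$ be the finite set of those $b$ for which $c_b=p^ju_b$ with $u_b\in R_m^\times$, and put $x_j=\sum_{b\in E_j}u_b[b]$. The sets $E_j$ are disjoint, and
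\[
 r=(\sigma-d)y-\sum_{j=0}^{m-1}p^jx_j.
\]
If $E_j$ is empty, let $a_j=-\infty$. Otherwise choose $b_j\in E_j$ of greatest level, and let $a_j$ be that level. Then $\sigma^{p^{a_j}}$ fixes $[b]$ for every $b\in E_j$. So there is an endomorphism of $Q$ that sends each $[b_j]$ to $x_j$ and fixes the other generators. It is invertible, with inverse given by
\[
 [b_j]\mapsto u_{b_j}^{-1}\Big([b_j]-\sum_{b\in E_j\setminus\{b_j\}}u_b[b]\Big).
\]
Consequently
\[
 P=\Lambda y\oplus\bigoplus_{j=0}^{m-1}\Lambda_{a_j}x_j\oplus\bigoplus_{i=0}^nY_i,
\]
where $Y_i$ is the free $\Lambda_i$-module on the elements of $\Bc_i$ other than $\alpha$ and the $b_j$. Dividing by $\Lambda r$ gives \eqref{eq:decomp}, and counting the elements of each $\Bc_i$ gives \eqref{eq:ranks}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:shrink}]
Write $X=X_{\ba,d,m}=A\oplus B$ with $A$ and $B$ nonzero, so that $\bar A$ and $\bar B$ are nonzero as well. Modulo $p$ the defining relation of $X$ is $Dy=x_0$. Hence
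\[
 \bar X=U_0\oplus\bigoplus_{j\ge1,\ a_j\ne-\infty}U_j,
\]
where $U_0$ is the nonzero cyclic module generated by $y$, and $U_j=\bar\Lambda_{a_j}x_j$ is free of rank one over $\Fp G_{a_j}$. Apply Lemma \ref{le:exchange} to $\bar X=\bar A\oplus\bar B$. After interchanging $A$ and $B$ if necessary, we obtain a nonempty set of indices $I$, with $0\notin I$, such that $\bigoplus_{j\in I}U_j$ projects isomorphically onto $\bar B$.

Let $W=\bigoplus_{j\in I}\Lambda_{a_j}$, and let $\iota\colon W\to X$ send the $j$th generator to $x_j$. Let $\varphi\colon W\to B$ be $\iota$ followed by the projection along $A$. Then $\bar\varphi$ is bijective, so $\varphi$ is surjective by Nakayama's lemma. Since $B$ is isomorphic to a direct summand of $J_m$, the Lifting Lemma with $L'=0$ shows that $\varphi$ is an isomorphism. Thus $\iota$ is injective and $X=A\oplus\iota(W)$. Finally, $A\simeq X/\iota(W)=X_{\ba',d,m}$.
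\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{se:proof}

By Proposition \ref{pr:normal} there are decompositions \eqref{eq:decomp} that satisfy \eqref{eq:ranks}. Choose one in which as many entries of $\ba$ as possible equal $-\infty$.

Suppose that $X_{\ba,d,m}$ is decomposable. By Proposition \ref{pr:shrink} we may replace it with $X_{\ba',d,m}$, provided that for each $j\in I$ we add one copy of $\Lambda_{a_j}$ to $Y_{a_j}$. This leaves the left sides of \eqref{eq:ranks} unchanged. But $\ba'$ has more entries equal to $-\infty$ than $\ba$ has, contrary to our choice. Hence $X_{\ba,d,m}$ is indecomposable, and the theorem is proved. \qed

\begin{example*}
Let $F$ be a finite field with $\ell\equiv1\pmod p$ elements, and let $\sigma$ be the Frobenius automorphism of $K/F$. All norms are surjective, so $e_n(K/F)=1$ and $e_i(K/F)=0$ for $i<n$. The norm basis is $\{\alpha\}$, we have $Q=0$, and the relation is $(\sigma-\ell)[\alpha]$. Thus $\ba=(-\infty,\dots,-\infty)$ and
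\[
 J_m\simeq\Lambda/(\sigma-\ell)\Lambda\simeq\Z/(p^m,\ \ell^{p^n}-1),
\]
in agreement with the fact that $K^\times$ is cyclic of order $\ell^{p^n}-1$.
\end{example*}

\begin{thebibliography}{9}

\bibitem{Bosca} S.~Bosca, \emph{Galois module structure of cyclic extensions of local fields of characteristic zero}, arXiv:2304.02551.

\bibitem{MSS} J.~Min\'a\v{c}, A.~Schultz and J.~Swallow, \emph{Galois module structure of $p$th-power classes of cyclic extensions of degree $p^n$}, Proc. London Math. Soc. (3) \textbf{92} (2006), 307--341; arXiv:math/0409532.

\bibitem{MSSa} J.~Min\'a\v{c}, A.~Schultz and J.~Swallow, \emph{On the indecomposability of a remarkable new family of modules appearing in Galois theory}, arXiv:2105.13408.

\bibitem{MSSb} J.~Min\'a\v{c}, A.~Schultz and J.~Swallow, \emph{Galois module structure of the units modulo $p^m$ of cyclic extensions of degree $p^n$}, arXiv:2105.13216.

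\bibitem{MSSc} J.~Min\'a\v{c}, A.~Schultz and J.~Swallow, \emph{Arithmetic properties encoded in the Galois module structure of $K^\times/K^{\times p^m}$}, arXiv:2105.13221.

\bibitem{MS} J.~Min\'a\v{c} and J.~Swallow, \emph{Galois module structure of $p$th-power classes of extensions of degree $p$}, Israel J. Math. \textbf{138} (2003), 29--42; arXiv:math/0202224.

\bibitem{TW} B.~Torrecillas and Th.~Weigel, \emph{Lattices and cohomological Mackey functors for finite cyclic $p$-groups}, arXiv:1209.1932.

\end{thebibliography}

\end{document}
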